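\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PDE}{\textup{\textsc{PDE}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\orient}{orient}

\title{Extending Straight-Line Drawings of Triangulations Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \textsc{Partial Drawing Extensibility} (\PDE) consists of a planar graph $G$ and a straight-line planar drawing $\Gamma_H$ of a subgraph $H$. The question is whether the rest of $G$ can be added with straight edges and without crossings. Andreola et al.\ [arXiv, 2026] showed that \PDE is \NP-hard for biconnected $H$ if the embedding of $G$ may be chosen. They left the fixed embedding setting open, and singled out the case in which $G$ is internally triangulated and $H$ is its outer cycle.
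We prove that this case is \NP-hard, both at fixed and at variable embedding, even if $G$ is $2$-outerplanar and has bounded degree and the polygon $\Gamma_H$ lies on a grid of polynomial size. For polygons with arbitrary rational coordinates, the optimal dependence of the running time on the number $n$ of vertices is $2^{\Theta(n)}$, assuming the Exponential Time Hypothesis.
Moreover, we prove that \PDE with unrestricted $H$ is \ER-complete, even for maximal planar graphs. This was previously known only for a variant in which edges may touch obstacles.
\end{abstract}

\section{Introduction}\label{se:intro}

This paper is about drawing a planar graph with straight edges when some of its vertices have already been placed. With no vertex placed, a crossing-free drawing always exists~\cite{Fary}. The same holds for a $3$-connected plane graph whose outer cycle is prescribed as a strictly convex polygon~\cite{Tutte}, or as a star-shaped one~\cite{HN}. If the prescribed part is a convex drawing of a biconnected subgraph of a plane graph, extensibility can be tested in linear time~\cite{MNR}. The topological version of the question, in which edges are arbitrary curves, has a linear-time solution as well~\cite{Angelini}.

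The general straight-line question is the \textsc{Partial Drawing Extensibility} problem (\PDE), whose input is a planar graph $G$, a subgraph $H$, and a drawing $\Gamma_H$ of $H$. Patrignani~\cite{Patrignani} proved it \NP-hard, with $H$ having many components. Lubiw, Miltzow, and Mondal~\cite{LMM} proved \ER-completeness for the more general problem of drawing a graph in a \emph{closed} polygonal region with holes. There, edges may touch the boundary, which makes it possible to enforce equations. In \PDE the solutions form an open set, and whether \PDE is \ER-complete is listed as an open problem in~\cite[CG-Open7]{Compendium}. Lubiw et al.\ also ask about regions without holes.

The work closest to ours is that of Andreola, Caroppo, Da Lozzo, D'Elia, Di Battista, Frati, Grosso, and Patrignani~\cite{Source}. They show that \PDE is \NP-hard when $H$ is biconnected with faces of bounded size, $G$ is subcubic, and only paths of length two remain to be drawn. Truth values are encoded by the faces that host these paths, and indeed they solve such instances in polynomial time once the embedding is fixed. They ask for the complexity of \PDE at fixed embedding when $H$ is connected or biconnected, in particular when $G$ is internally triangulated and $H$ is its outer cycle, and they point out that membership in \NP is unknown in that case too. They also ask whether their FPT algorithm for the vertex cover number extends to stronger parameters.

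\paragraph{Our Contributions.}
We show that \PDE is \NP-hard when $G$ is internally triangulated and $H$ is its outer cycle, whether or not the embedding is fixed (Theorem~\ref{th:polygon}). Thus hardness needs neither a choice of embedding nor more than one polygon. Our graphs have bounded degree, although they are not subcubic, and they have treewidth at most $5$. This excludes even an XP algorithm for treewidth, unless $\mathsf P=\NP$. For triangulated polygons we also determine the optimal dependence on the number $n$ of vertices under the Exponential Time Hypothesis (ETH), namely $2^{\Theta(n)}$; the lower bound for \PDE in~\cite{Source} excludes time $2^{o(\sqrt n)}$. Concerning membership in \NP, we show that solutions may need exponentially many bits and that the problem is at least as hard as \textsc{Sum of Square Roots}. Finally, we prove that \PDE is \ER-complete, even if $G$ is maximal planar (Theorem~\ref{th:er}). In this last result $H$ is disconnected.

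All the lower bounds come from one construction. As in~\cite{LMM}, which builds on~\cite{AAM}, we represent a number by a point on a line, copy it through a pivot, and add numbers by means of three concurrent lines. Small ranges and pairs of convex and concave inequalities were used in~\cite{AMS,MS}, and trading equations for a doubly exponentially small tolerance is a standard algebraic device~\cite{SS}. Our main new ingredients are a squaring gadget and a \emph{clamp}, which produces such a tolerance geometrically. In both, all the prescribed vertices lie on the outer face, so neither requires a hole.

\section{Preliminaries}\label{se:prelim}

We use the graph drawing terminology of~\cite{DETT}. For points $p,q,r$, let $\orient(p,q,r)=\det(q-p,r-p)$. The triangle $(p,q,r)$ is \emph{positive} if this number is positive, that is, if $r$ lies to the left of the line directed from $p$ to $q$. It is \emph{negative} if the number is negative.

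\paragraph{Partial drawing extensibility.}
An instance $\langle G,H,\Gamma_H\rangle$ is \emph{extensible} if some straight-line planar drawing of $G$ agrees with $\Gamma_H$ on $H$. At \emph{fixed embedding}, $G$ is a plane graph and the drawing has to respect its embedding; at \emph{variable embedding} there is no such requirement. The instance is a \emph{triangulated polygon} if $G$ is an internally triangulated plane graph whose outer face is bounded by the cycle $H$. We list the vertices of the outer cycle and of the internal faces counter-clockwise. The next criterion is well known, see, e.g.,~\cite{Lipman}.

\begin{lemma}\label{le:orient}
Let $G$ be an internally triangulated plane graph bounded by a cycle $C$. A placement of its vertices that maps $C$ to a counter-clockwise simple polygon is a planar drawing respecting the embedding if and only if every internal face is mapped to a positive triangle.
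\end{lemma}

\begin{proof}
Necessity is clear. Conversely, extend the placement linearly over the faces, obtaining a map from a disk to the plane. Since all triangles are positive, the number of triangles covering a generic point is the winding number of the polygon around it, which is $1$ inside and $0$ outside. Positivity also makes the map open on the interior of the disk. Hence interior points are mapped to the interior of the polygon, and no two of them have the same image, as otherwise some generic point would be covered twice.
\end{proof}

\paragraph{Existential theory of the reals.}
The class \ER consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains \PDE~\cite{LMM}. We use the following special case of~\cite[Theorem~1]{JPT}.

\begin{theorem}[Jeronimo, Perrucci, and Tsigaridas]\label{th:gap}
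Let $T\subset\mathbb R^k$, with $k\ge2$, be a non-empty compact set defined by $m$ non-strict polynomial inequalities, and let $g$ be a polynomial. Suppose that all these polynomials have degree at most $2$ and integer coefficients of absolute value at most $B$, where $B\ge 2k+2m$. Then $\min_T g$ is zero or has absolute value at least $(2^{4+k/2}B)^{-k4^k}$.
\end{theorem}

\paragraph{Systems.}
A \emph{system} is a set of constraints, each on distinct real variables, of the forms
\[
x=0,\qquad x=\eps,\qquad x=y,\qquad x+y=2z,\qquad y<x^2,\qquad y>x^2,
\]
where $\eps$ is a parameter. Its \emph{incidence graph} joins each constraint to its variables. Its \emph{relaxation} is obtained by making all inequalities non-strict. A \emph{yes-system} has, for every $\eps\in(0,\frac12]$, a solution with all values in $[-\eps,\eps]$. A \emph{no-system} is one whose relaxation has no real solution for any $\eps\in(0,\frac12]$. Our reductions only produce systems of these two kinds.

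We use four abbreviations. Each introduces fresh variables and constraints that, together with the arguments, form a tree in the incidence graph.
\begin{itemize}
\item The \emph{negation} $x'$ of $x$ is given by $x+x'=2o$ and $o=0$.
\item The \emph{average} of $2^j$ variables is given by a complete binary tree of constraints $x+y=2z$.
\item The \emph{constant} $j2^{-\ell}\eps$, for an integer $0\le j<2^\ell$, is obtained from $0$ in $\ell$ steps. We read the binary digits of $j$ from the least significant one, each time averaging with a fresh variable equal to $0$ or $\eps$. Every occurrence of a constant is built anew.
\item An \emph{inequality} $\tau_1+\dots+\tau_m>0$, where $\tau_i\in\{\pm v_i,\pm v_i^2\}$ for distinct variables $v_i$, is expressed as follows. Replace $+v_i^2$ by a variable $w_i$ with $w_i<v_i^2$, and $-v_i^2$ by the negation of a variable $w_i$ with $w_i>v_i^2$. Pad the terms with zeros to a power of two, let $w$ be their average, and require $w>o^2$ and $o=0$.
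\end{itemize}
Values in $[-\eps,\eps]$ that satisfy an inequality extend to its fresh variables within $[-\eps,\eps]$, by taking $w_i$ close to $v_i^2\le\eps/2$. Conversely, the relaxation implies $\tau_1+\dots+\tau_m\ge0$.

\section{From Systems to Triangulated Instances}\label{se:simulation}

This section proves the reduction on which all our hardness results rest.

\begin{theorem}\label{th:simulation}
Given a system $\Phi$ with a connected planar incidence graph, one can construct in polynomial time an instance $\langle G,H,\Gamma_H\rangle$, with polynomially bounded integer coordinates, that is extensible if $\Phi$ is a yes-system and not extensible if $\Phi$ is a no-system. This holds both at fixed and at variable embedding. Moreover:
\begin{enumerate}
\item[(i)] $G$ can be chosen to be maximal planar.
\item[(ii)] If the incidence graph is a tree, the instance can instead be chosen to be a triangulated polygon in which $G$ is $3$-connected and $2$-outerplanar and has bounded degree.
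\end{enumerate}
\end{theorem}

We first model $\Phi$ by a mechanism in which some edges have to pass exactly through given points. We then construct clamps, which enforce this up to a tiny error by strict inequalities only. Finally, we thicken everything to a triangulation.

\paragraph{Mechanisms.}
A \emph{mechanism} is a connected graph with a straight-line planar drawing, which gives the \emph{rest positions} of its vertices. Every vertex is \emph{pinned} or \emph{free}. Some pairwise edge-disjoint paths are marked; each has at least one free end and is of one of two kinds.
\begin{itemize}
\item A \emph{contact} is a path $(u,m,v)$ such that, at rest, $m$ is interior to the segment $\overline{uv}$ and no edge at $m$ enters the right side of the line from $u$ to $v$. The angle $\pi$ at $m$ on that side is a \emph{blind} corner. The contact requires $\orient(u,v,m)>0$.
\item A \emph{threaded edge} $uv$ requires $\orient(u,v,e)=0$, where the fixed point $e$, called its \emph{eyelet}, is the midpoint of the edge at rest.
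\end{itemize}
A \emph{placement} assigns a point to every vertex. Pinned vertices stay at rest, with one exception specified below. The placement is \emph{valid} if it meets all the requirements, and \emph{weakly valid} if it does so with $\ge$ in place of $>$; planarity is not required. It is \emph{small} if every coordinate differs from its value at rest by at most $1/10$.

Some triangular faces will be declared \emph{solid}; all other faces are \emph{open}. The following property will be evident for every mechanism that we build.
\begin{itemize}
\item[($\star$)] Every pinned vertex has exactly one non-blind corner in an open face, and every free vertex has at least one. Threaded edges are incident to open faces only.
\end{itemize}

\paragraph{Sliders and wires.}
A \emph{horizontal slider} is a free vertex joined to a pinned leaf by a short horizontal threaded edge, its \emph{guide}. This confines the vertex to a horizontal line. Its \emph{value} is its signed displacement along that line. \emph{Vertical sliders} are analogous; their guides point upwards.

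Suppose that two horizontal sliders with values $x$ and $x'$ are joined by a threaded edge, and that they rest at $e\pm(d_1,d_2)$ with $d_2\neq0$. The edge requires $d_2(x+x')=0$, that is, $x'=-x$. The same holds for vertical sliders and a non-vertical edge. A \emph{wire} is a path of horizontal sliders with an even number of edges, all threaded and none horizontal. It forces its two ends to have the same value.

Each constraint of $\Phi$ has a gadget, with a \emph{terminal} for each of its variables. For $x=y$, the gadget is one horizontal slider, serving as both terminals. For $x=0$ and $x=\eps$, it is one pinned vertex, used as the end of a wire. In the latter case every placement displaces it by $(\eps,0)$; this is the exception announced above.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.58,font=\small,
 f/.style={circle,draw,fill=white,inner sep=1.3pt},
 p/.style={rectangle,fill,inner sep=1.8pt}]
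\begin{scope}
\foreach \i in {-1,0,1}{\draw[dashed](0,0)--(2*\i,2);
 \node at (\i,1){$\times$};\node[f] at (2*\i,2){};}
\node[f,label=below:$w$] at (0,0){};
\node at (0,-1.7){(a)};
\end{scope}
\begin{scope}[xshift=10.5cm]
\fill[black!12](0,0)--(1,1)--(-1,1)--cycle;
\draw(-2,2)--(0,0)--(2,2) (-1,1)--(1,1);
\draw[dashed](0,1)--(1,5)--(-7,3);
\node at (.5,3){$\times$};\node at (-3,4){$\times$};
\node[f,label=below:$c$] at (0,0){};
\node[f,label=right:$a$] at (1,1){};
\node[f,label=left:$b$] at (-1,1){};
\node[f] at (0,1){};\node at (-.3,1.4){$r$};
\node[f,label=right:$r'$] at (1,5){};
\node[f,label=above:$z$] at (-7,3){};
\node[p,label=above:$p$] at (2,2){};
\node[p,label=above:$q$] at (-2,2){};
\node at (-1,-1.7){(b)};
\end{scope}
\begin{scope}[xshift=17.5cm]
\fill[black!12](0,0)--(1,1)--(-1,1)--cycle;
\draw(-2,2)--(0,0)--(2,2) (-1,1)--(1,1) (0,1)--(-2,5);
\node[f,label=below:$c_i$] at (0,0){};
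\node[f,label=right:$a$] at (1,1){};
\node[f,label=left:$b$] at (-1,1){};
\node[f] at (0,1){};\node at (.3,1.4){$r$};
\node[f,label=right:$c_{i+1}$] at (-2,5){};
\node[p,label=right:$o$] at (-1,3){};
\node[p,label=above:$p$] at (2,2){};
\node[p,label=above:$q$] at (-2,2){};
\node at (0,-1.7){(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The average-gadget. (b) The square-gadget for $\lambda=2$. (c) A stage of a clamp. Squares are pinned vertices, dashed edges are threaded, crosses are eyelets, and shaded faces are solid. Guides and walls are omitted.}
\label{fig:gadgets}
\end{figure}

\paragraph{Average-gadget.}
A free vertex $w$ resting at $(0,0)$ is joined by threaded edges to three terminals, which are horizontal sliders resting at $(2i,2)$ for $i=-1,0,1$; see Fig.~\ref{fig:gadgets}(a). If $w$ is placed at $(\alpha,\beta)$ in a small placement, the three edges require the terminals to have the values
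\[
x_i=\frac{i\beta-\alpha}{1-\beta}.
\]
Hence $x_{-1}+x_1=2x_0$. Conversely, values near $0$ that satisfy this equation are realized by $w=(-x_0,\,x_1-x_0)/(1+x_1-x_0)$.

\paragraph{Square-gadget.}
Let $\lambda=2$ for the constraint $y<x^2$, and $\lambda=\frac12$ for $y>x^2$; see Fig.~\ref{fig:gadgets}(b). The terminals for $x$ and $y$ are the horizontal sliders $c=(0,0)$ and $z=(1-2\lambda^2,\,7-2\lambda)$, respectively. There are four vertical sliders and two pinned vertices:
\[
a=(1,1),\quad b=(-1,1),\quad r=(0,1),\quad r'=(1,5);\qquad p=(\lambda,\lambda),\quad q=(-\lambda,\lambda).
\]
The edges $rr'$ and $r'z$ are threaded, and $(b,r,a)$ is a contact. The other contacts are $(c,a,p)$ and $(q,b,c)$ if $\lambda=2$, and $(a,p,c)$ and $(c,q,b)$ if $\lambda=\frac12$. The triangle $cab$ is solid. In both cases, for a small placement, the contacts say that
\begin{equation}\label{eq:above}
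\text{$a$ is above the line $cp$,\quad $b$ is above the line $cq$,\quad $r$ is above the line $ab$.}
\end{equation}

Let $x,s,y$ be the values of $c,r,z$, and define $g(t)=(1-\lambda)t/(\lambda^2-t)$. The first two conditions in~\eqref{eq:above} bound the heights of $a$ and $b$ from below by
\[
\frac{\lambda(1-x)}{\lambda-x}\qquad\text{and}\qquad\frac{\lambda(1+x)}{\lambda+x}.
\]
The mean of these bounds is $1+g(x^2)$. Thus weak validity implies $s\ge g(x^2)$. If $s>g(x^2)$, then~\eqref{eq:above} holds with $a$ and $b$ slightly above their bounds.

The edge $rr'$ gives $r'$ the value $-s$. Relative to the eyelet $(1-\lambda^2,\,6-\lambda)$, the ends of $r'z$ are then at $(\lambda^2,\,\lambda-1-s)$ and $(y-\lambda^2,\,1-\lambda)$. These vectors are parallel exactly when $s=g(y)$. On $[-\frac1{10},\frac1{10}]$, the derivative $g'(t)=(1-\lambda)\lambda^2/(\lambda^2-t)^2$ has the sign of $1-\lambda$. So $g(y)>g(x^2)$ is the desired constraint, and $g(y)\ge g(x^2)$ is its relaxation.

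\begin{lemma}\label{le:mechanism}
There is an absolute constant $\kappa$ such that, from $\Phi$, one can construct in polynomial time a mechanism $M$ with the following properties for all $0<\eps\le1/\kappa$.
\begin{enumerate}
\item[(a)] If $M$ has a small weakly valid placement, then the relaxation of $\Phi$ has a solution.
\item[(b)] If $\Phi$ has a solution with values in $[-\eps,\eps]$, then $M$ has a valid placement in which every vertex is within distance $\kappa\eps$ of its rest position.
\end{enumerate}
The mechanism is assembled from translates of finitely many fixed pieces with rational coordinates. If the incidence graph is a tree, then only the outer face of $M$ is open.
\end{lemma}

\begin{proof}
Replace each variable by a path of copies linked by constraints $x=y$, so that the incidence graph has maximum degree $3$. This can be done preserving planarity and acyclicity. Take a planar orthogonal grid drawing of polynomial area~\cite{DETT}, and scale it by a large constant, so that every grid point is the center of a large square \emph{cell}.

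Put a translate of the appropriate gadget in the cell of each constraint, and a single horizontal slider, acting as a terminal, in every other cell met by the drawing. Wherever the drawing crosses the side of a cell, put a horizontal slider. Within each cell, connect these sliders to the corresponding terminals by non-crossing wires. This is possible because all terminals are on the outer face of their gadget, and because the symmetry of $x+y=2z$ provides both cyclic orders of three terminals. Horizontal wire edges are avoided by perturbation, and parity is corrected by subdivision.

There are finitely many types of cells, so the wires and a sufficiently short length for the guides can be fixed once and for all. Properties (a) and (b) follow from the formulas above. If the incidence graph is a tree, the only cycles of $M$ bound the solid triangles.
\end{proof}

\paragraph{Clamps.}
A \emph{wall} at a free vertex $v$ is a contact formed by $v$ and two new pinned vertices on a ray from $v$, at distances $\frac14$ and $\frac12$ from it. It confines $v$ to an open half-plane bounded by the line of the ray. Either half-plane can be selected, by choosing the direction of the contact.

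The \emph{clamp} $K_N$ is a mechanism without threaded edges. We denote its coordinates by $X$ and $Y$. It has free vertices $c_0,\dots,c_N$, with $c_i$ resting at $i\cdot(-2,5)$. The vertex $c_N$ is its \emph{tip}. Let $(t_i,h_i)$ be the displacement of $c_i$. Two walls at $c_i$, pointing downwards and to the right, require $t_i>0$ and $h_i>0$.

The vertices $c_i$ and $c_{i+1}$ are linked by a \emph{stage}, which we describe with $c_i$ resting at the origin; see Fig.~\ref{fig:gadgets}(c). It contains the free vertices $a,b,r$, the pinned vertices $p,q$, the three contacts, and the solid triangle of the square-gadget for $\lambda=2$, with $c=c_i$. Instead of guides, $a$, $b$, and $r$ have walls pointing upwards, which require $X>1$, $X<-1$, and $X>0$, respectively. Finally, there are a pinned vertex $o=(-1,3)$ and a contact $(c_{i+1},o,r)$.

\begin{lemma}\label{le:clamp}
In every small valid placement of $K_N$, the tip is within distance $2^{-2^N}$ of its rest position. There are valid placements, arbitrarily close to rest, in which the displacement of the tip is a positive multiple of $(2,1)$.
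\end{lemma}

\begin{proof}
Consider one stage. Write $t=t_i$, $t'=t_{i+1}$, $h'=h_{i+1}$, and let $r$ be placed at $(\xi,1-s)$. The lines from $(t,0)$ to $p$ and to $q$ meet $X=1$ and $X=-1$, respectively, at
\[
a_0=\Bigl(1,\frac{2-2t}{2-t}\Bigr)\qquad\text{and}\qquad b_0=\Bigl(-1,\frac{2+2t}{2+t}\Bigr).
\]
The line $a_0b_0$ is the graph of $f(X)=1-(t^2+2tX)/(4-t^2)$.

Take a small valid placement. By~\eqref{eq:above} and $h_i>0$, the vertex $a$ is above the line $a_0p$. This line has larger slope than $f$, and $a$ is to the right of $a_0$, so $a$ is above the graph of $f$. Similarly, $b$ is above the line $b_0q$, which has smaller slope than $f$, and $b$ is to the left of $b_0$, so $b$ is above the graph of $f$. By~\eqref{eq:above}, the same holds for $r$. Since $\xi>0$, we get
\[
s<\frac{t^2+2t\xi}{4-t^2}<t^2+\xi .
\]
The contact $(c_{i+1},o,r)$ reads
\begin{equation}\label{eq:lever}
(1+\xi)(2+h')<(2+s)(1-t').
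\end{equation}
As $\xi,h',t'>0$, it implies $0<2\xi+h'+2t'<s(1-t')$, and hence $2\xi+h'+2t'<s$. Therefore $t_{i+1}+h_{i+1}<t_i^2$. The first claim follows from $t_0\le\frac1{10}$.

For the second claim, start with an arbitrarily small $t_0>0$ and treat the stages in order. Given $t=t_i$, set $s=t^2/8$, so that $1-s>f(0)$. Temporarily let $h_i=\xi=t'=h'=0$. Place $a$ slightly to the right of $a_0$ and above the line $a_0p$, and $b$ slightly to the left of $b_0$ and above the line $b_0q$. Then~\eqref{eq:above},~\eqref{eq:lever}, and the walls at $a$ and $b$ are satisfied. These inequalities are strict, so they persist for all positive $h_i,\xi,t',h'$ below some threshold. Choose $\xi$ and $t_{i+1}$ positive and below both this threshold and $t_i$, and proceed. At the end, set $h_N=t_N/2$ and choose $h_0,\dots,h_{N-1}$ positive and sufficiently small.
\end{proof}

\paragraph{Construction of the instance.}
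Let $\mu$ be the number of vertices of $M$, and let $N$ be a sufficiently large constant multiple of $\mu$. We modify $M$ at rest in four steps. In each of the first three, $\eta>0$ is a new, sufficiently small number.

\smallskip\noindent\emph{Step 1: Clamping.}
Translate $K_N$ so that its tip is the origin. It then lies in the quadrant $X\ge0\ge Y$ and, except for the tip, in the half-plane $X>Y$. For each threaded edge $uv$, let $d=v-u$ and let $d^\perp$ be $d$ rotated counter-clockwise by $\pi/2$. Subdivide the edge by a free vertex at its eyelet $e$. Attach the two images of $K_N$ under the orientation-preserving contractions
\[
(X,Y)\longmapsto e\pm\eta\bigl((X-Y)\,d^\perp-(X+Y)\,d\bigr).
\]
They lie on opposite sides of the edge, and for now they share the new vertex as their tip.

\smallskip\noindent\emph{Step 2: Caging.}
A \emph{cage} for a vertex $v$ resting at $(0,0)$ is a path of four pinned vertices at $(2,3)$, $(3,5)$, $(-3,5)$, $(-2,3)$, all adjacent to $v$. Its three triangles are solid. They are all positive exactly when $v$ lies inside the triangle with corners $(0,-1)$, $(3,5)$, $(-3,5)$, and no position of $v$ makes them all negative.

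At every free vertex $v$, choose a non-blind corner of an open face, and integer vectors $d_1,d_2$ with $\det(d_1,d_2)>0$ that span a cone inside the corner. Attach the image of the cage under $(X,Y)\mapsto v+\eta((Y+X)d_1+(Y-X)d_2)$. A shared tip gets one cage on each side of its threaded edge. We take $\eta$ so small that the cages force the placements of $M$ and of each clamp, the latter in its own coordinates, to be small. Property~($\star$) still holds.

\smallskip\noindent\emph{Step 3: Padding.}
In every non-blind corner of an open face at a free vertex $v$, insert \emph{spokes}, which are edges from $v$ to new pinned vertices $v+\eta d$. If the corner is smaller than $\pi$, use one spoke, with $d$ the sum of the two edge vectors of the corner. Otherwise, use all unit axis directions $d$ that point into its interior. This cuts the corner into angles smaller than $\pi$. Now walk around each open face, skipping blind corners, and join cyclically the pinned vertices that are met, including the ends of the spokes.

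Since contacts are edge-disjoint, two blind corners are never consecutive. So consecutive non-blind corners of the original face are connected by a segment $\overline{uv}$ that is an edge or a contact. Along this segment, the new edges cut off a quadrilateral if $u$ and $v$ are both free, and a triangle if exactly one is free. If both are pinned, we reuse the edge $uv$ and nothing is cut off. A triangle is also cut off between any two consecutive spokes of a corner.

For small $\eta$, the pieces that contain a common old vertex lie in sectors at that vertex with disjoint interiors, and all other pairs of pieces are disjoint. Thus each open face yields one simple polygon. By~($\star$), these polygons are pairwise disjoint and their vertices are exactly the pinned vertices. Split each quadrilateral by an interior diagonal. The region between the polygons is now tiled by non-degenerate triangles, including the solid ones.

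\smallskip\noindent\emph{Step 4: Opening.}
This step is combinatorial. For each contact $(u,m,v)$, the triangle on its blind side has $\overline{uv}$ as a side. Make this side a new edge, and insert the face $(u,v,m)$ between it and the path. For each subdivided threaded edge $uv$, split the shared tip into a left copy $e^+$ and a right copy $e^-$, each keeping the triangles on its own side. Between them, insert the edge $uv$ and the faces $(u,v,e^+)$ and $(v,u,e^-)$. We call the faces inserted in this step \emph{flat}.

\smallskip
The result is a triangulation $D$ of a disk with holes, with one boundary cycle for each open face. Its boundary vertices are the pinned ones, every edge between two of them is a boundary edge, and every face that is not flat is positive at rest.

The coordinates of $M$ are $O(\mu)$ and have a constant common denominator. After clearing denominators, each of Steps~1--3 adds points $v+\eta d$, where $v$ and $d$ are integer vectors of polynomial length. In a planar drawing on a polynomial grid, the angles between edges and the distances between disjoint vertices and edges are at least inverse polynomial. Hence in each step $1/\eta$ can be an integer bounded by $(\mu N)^{O(1)}$. For the same reason, there is a $\rho\ge(\mu N)^{-O(1)}$ such that moving every vertex by at most $\rho$ keeps all non-flat faces positive and keeps the polygons simple and disjoint.

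Nothing so far depends on $\eps$. We now fix $\eps$ below $\rho/\kappa$ and below a sufficiently small absolute constant, with $1/\eps$ an integer bounded by $(\mu N)^{O(1)}$. We move the terminals of the constraints $x=\eps$ by $(\eps,0)$.

For part~(ii) of Theorem~\ref{th:simulation}, the outer face is the only open face, since all bounded faces of clamps and cages are solid. So $D$ is a disk. We let $G=D$ and let $H$ be its boundary. For part~(i), we enclose all the polygons in a large triangle with pinned corners, and triangulate the holes and the region around $D$ by straight edges. This gives a maximal planar graph $G$, and $H$ is the subgraph induced by the pinned vertices. In both cases $\Gamma_H$ is given by the positions of the pinned vertices. Scaling by the common denominator makes its coordinates polynomially bounded integers; we argue with the unscaled ones.

\paragraph{Proof of Theorem~\ref{th:simulation}.}
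Suppose that $\Phi$ is a yes-system. Place the vertices of $M$ by Lemma~\ref{le:mechanism}(b), and those of the clamps by Lemma~\ref{le:clamp}, all within distance $\rho$ of rest. The non-flat faces are positive by the choice of $\rho$, and the faces of the contacts are positive by validity. A threaded edge $uv$ passes through its eyelet with direction $d'=d+O(\eps)$, and $e^\pm$ is displaced from the eyelet by a positive multiple of $\pm(d^\perp-3d)$. As $d$ ranges over a fixed finite set and $\eps$ is small, $\det(d',d^\perp-3d)>0$. Hence $(u,v,e^+)$ and $(v,u,e^-)$ are positive. By Lemma~\ref{le:orient}, we have an extension that respects the embedding.

Conversely, consider an extension that respects the embedding, so that all faces of $D$ are positive. The cages make the placements of $M$ and of the clamps small, and all contacts are satisfied. By Lemma~\ref{le:clamp}, both $e^+$ and $e^-$ are within distance $2^{-2^N}$ of the eyelet $e$ of their edge $uv$. The affine function $\orient(u,v,\cdot)$ has bounded gradient, and has opposite signs at $e^+$ and $e^-$. Hence
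\[
|\orient(u,v,e)|=O\bigl(2^{-2^N}\bigr).
\]
Let $T$ be the set of pairs formed by a small placement of $M$ and a number $\delta\in[0,1]$ such that all contacts hold non-strictly and $|\orient(u,v,e)|\le\delta$ for all threaded edges. This set is compact. It is defined by $O(\mu)$ inequalities of degree at most $2$ in at most $2\mu+1$ variables, with integer coefficients bounded by $(\mu N)^{O(1)}$. We have just seen that $\min_T\delta=O(2^{-2^N})$. By Theorem~\ref{th:gap}, this minimum is zero or at least $(\mu N)^{-2^{O(\mu)}}$. Since $N$ is a large multiple of $\mu$, it is zero. Thus $M$ has a small weakly valid placement, and $\Phi$ is not a no-system by Lemma~\ref{le:mechanism}(a).

Next, we verify the structural claims in~(ii). The graph $G$ is a triangulated disk without chords, so it is $3$-connected. Every free vertex is adjacent to the vertices of a cage, which lie on $H$, so $G$ is $2$-outerplanar. The degrees are bounded in $M$ and in $K_N$, and each step keeps them bounded.

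It remains to show that every extension respects the embedding. In both cases $G$ is $3$-connected, so by Whitney's theorem all its planar drawings have the same facial cycles. In~(i), the enclosing triangle has vertices of $H$ in its interior. It therefore bounds the outer face, and its drawing fixes the orientation. In~(ii), the only alternative is that the interior of $\Gamma_H$ is a face. Then every face of $D$ is drawn as a negative triangle, except for the one that becomes the outer face. Since there are at least two cages, some cage has three negative triangles, which is impossible. \qed

\section{Complexity Results for Triangulated Polygons}\label{se:polygon}

In this section, we apply Theorem~\ref{th:simulation} to systems whose incidence graph is a tree.

\begin{theorem}\label{th:polygon}
\PDE is \NP-hard, both at fixed and at variable embedding, for instances $\langle G,H,\Gamma_H\rangle$ such that $G$ is internally triangulated and $H$ is its outer cycle. This holds even if $G$ is $3$-connected and $2$-outerplanar and has bounded degree, and $\Gamma_H$ has polynomially bounded integer coordinates.
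\end{theorem}

\begin{proof}
We reduce from \textsc{Partition}~\cite{Karp}: given non-negative integers $a_1,\dots,a_k$ in binary, are there signs $\sigma_i\in\{-1,1\}$ with $\sum_i\sigma_ia_i=0$? By appending zeros, we assume that $k\ge 2$ is a power of two. Let $b_i=3ka_i$, let $\ell$ be minimal with $2^\ell>1+\max_ib_i$, and write $\theta=2^{-\ell}\eps$. The system has variables $x_1,\dots,x_k$, their average $\bar x$, and the inequalities
\begin{equation}\label{eq:partition}
(b_i\theta)^2<x_i^2,\qquad x_i^2<\bigl((b_i+1)\theta\bigr)^2\qquad(1\le i\le k),\qquad\qquad \bar x^2<\theta^2 .
\end{equation}
It has size $O(k\ell)$. Each inequality attaches a tree to a single variable of the averaging tree, so the incidence graph is a tree.

If the signs $\sigma_i$ solve the \textsc{Partition} instance, let $x_i=\sigma_i(b_i+\frac12)\theta$. Then $|x_i|\le\eps$ and $|\bar x|\le\theta/2$, so we have a yes-system. Conversely, a solution of the relaxation has $x_i=\sigma_i(b_i+\alpha_i)\theta$, with signs $\sigma_i$ and $\alpha_i\in[0,1]$, and it has $|\sum_ix_i|\le k\theta$. Hence $|\sum_i\sigma_ib_i|\le2k$. This sum is a multiple of $3k$, so it is zero. Thus an unsolvable instance yields a no-system, and Theorem~\ref{th:simulation}(ii) applies.
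\end{proof}

The digits of the numbers $a_i$ are stored in the structure of the instance, which is why its coordinates stay small. Theorem~\ref{th:polygon} also shows that the problem of~\cite{LMM} is \NP-hard for regions without holes. Since $2$-outerplanar graphs have treewidth at most $5$~\cite{Bodlaender}, we get the following.

\begin{corollary}
\PDE is \NP-hard even if $H$ is a cycle and $G$ has treewidth at most $5$.
\end{corollary}

Storing the digits in the coordinates instead gives a tight bound in terms of the number of vertices.

\begin{corollary}\label{co:eth}
At fixed embedding, \PDE can be solved in $2^{O(n)}L^{O(1)}$ time for triangulated polygons with $n$ vertices and bit-length $L$. Unless ETH fails, it cannot be solved in $2^{o(n)}L^{O(1)}$ time for these instances.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:orient}, we have to decide whether $O(n)$ quadratic polynomials $f_j$ in $O(n)$ variables can be simultaneously positive. With new variables $w_j$, this is equivalent to the solvability of $\sum_j(f_jw_j^2-1)^2=0$. Renegar's algorithm~\cite{Renegar} decides one equation of bounded degree in $O(n)$ variables in $2^{O(n)}L^{O(1)}$ time.

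Under ETH, \textsc{Partition} with $k$ numbers and bit-length $L$ has no $2^{o(k)}L^{O(1)}$-time algorithm. This follows from the sparsification lemma~\cite{IPZ}, since the textbook reduction from \textsc{3-SAT} creates $O(1)$ numbers per variable and clause. It thus suffices to carry out the reduction of Theorem~\ref{th:polygon} with $O(k)$ vertices, for large $k$. We make two changes.

First, we represent each constant $j\theta$ by a single pinned terminal, displaced by $(j\theta,0)$. The incidence graph becomes a subdivided complete binary tree with trees of constant size attached. The H-tree layout draws it with $O(k)$ cells, so $M$ has $O(k)$ vertices.

Second, we replace $K_N$ by a single free tip with three walls. They have directions $(1,0)$, $(0,-1)$, and $(1,-1)$, and require $Y>0$, $X>0$, and $X+Y<0$. After $\eps$ has been fixed, we let $\delta=\theta^2/k^3$ and translate the two pinned vertices of the third wall by $(\delta,0)$, in the coordinates of the clamp. They move by less than $\rho$, and the wall now requires $X+Y<\delta$. So the tip is confined to within distance $\delta$ of rest, and it can be displaced in the direction $(2,1)$.

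The instance has $O(k)$ vertices and polynomial bit-length. As before, it is extensible if the \textsc{Partition} instance is solvable. Conversely, in an extension the placement of $M$ is small, its contacts are satisfied, and every threaded edge meets its requirement up to $O(\delta)$. In particular, each slider is within $O(\delta)$ of its line. In the analysis of wires and gadgets, all denominators and $|g'|$ are bounded away from zero, so each cell contributes an additive error $O(\delta)$. Hence every constraint holds up to $O(k\delta)$, and the inequalities~\eqref{eq:partition}, with $\bar x$ the exact average, hold up to $O(k^2\delta)\le\theta^2/16$. It follows that $\bigl||x_i|-b_i\theta\bigr|\le\frac54\theta$ and $|\bar x|\le\frac54\theta$. The signs $\sigma_i$ of the $x_i$ thus satisfy $|\sum_i\sigma_ib_i|\le\frac52k<3k$, and so $\sum_i\sigma_ia_i=0$.
\end{proof}

In particular, under ETH, no algorithm for biconnected $H$ parameterized by the vertex cover number, such as that of~\cite{Source}, can be subexponential in the parameter.

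We close the section with two obstacles to membership in \NP. The \textsc{Sum of Square Roots} problem asks whether $\sum_i\sqrt{a_i}>b$, for positive integers given in binary. It is not known to be in \NP; see~\cite{ABKM,Meiburg} for upper bounds.

\begin{corollary}\label{co:np}
\textsc{Sum of Square Roots} reduces in polynomial time to \PDE for triangulated polygons. Moreover, for infinitely many $n$, there is an extensible triangulated polygon with $n$ vertices and integer coordinates bounded by $n^{O(1)}$ such that every extension has two vertices at distance $2^{-2^{\Omega(n)}}$.
\end{corollary}

\begin{proof}
If all $a_i$ are perfect squares, the comparison is easy. Otherwise, $\sum_i\sqrt{a_i}$ has a strictly smaller Galois conjugate, so it is irrational and differs from $b$. Let $\theta=2^{-\ell}\eps$, with $\ell$ minimal such that $2^\ell$ exceeds $2b$ and all $a_i+1$. Consider the inequalities
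\[
x_i^2+\bigl((a_i-1)\theta\bigr)^2<\bigl((a_i+1)\theta\bigr)^2\quad\text{for all $i$},\qquad\qquad\sum_ix_i>2b\theta .
\]
The incidence graph is a tree, and the first family says that $|x_i|<2\theta\sqrt{a_i}$. So we have a yes-system if $\sum_i\sqrt{a_i}>b$ and a no-system if $\sum_i\sqrt{a_i}<b$. Now apply Theorem~\ref{th:simulation}(ii).

For the second claim, apply the construction to the yes-system $\{x=0\}$ and let $N$ grow. Then $n=\Theta(N)$. By Lemma~\ref{le:clamp}, any two opposite tips $e^+$ and $e^-$ are, after scaling, at distance at most $N^{O(1)}2^{-2^N}$.
\end{proof}

For the latter instances, every extension with rational coordinates needs $2^{\Omega(n)}$ bits.

\section{Complexity of General PDE}\label{se:er}

If $H$ may be disconnected, Theorem~\ref{th:simulation} applies to all connected planar systems. This determines the complexity of \PDE.

\begin{theorem}\label{th:er}
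\PDE is \ER-complete, both at fixed and at variable embedding, even if $G$ is maximal planar and $\Gamma_H$ has polynomially bounded integer coordinates.
\end{theorem}

\begin{proof}
We reduce from the realizability of simple order types, which is \ER-complete~\cite{Mnev,Shor}; see also~\cite{Matousek}. The input is a sign $\chi_{hij}\in\{-1,1\}$ for all $1\le h<i<j\le k$. The question is whether there are points $p_i=(x_i,y_i)$ with $\chi_{hij}\orient(p_h,p_i,p_j)>0$ for all triples.

Consider the maximum of $\gamma\in[0,1]$ subject to $p_i\in[-1,1]^2$ and $\chi_{hij}\orient(p_h,p_i,p_j)\ge\gamma$ for all triples. If $\chi$ is realizable, this maximum is positive. By Theorem~\ref{th:gap}, applied to $-\gamma$, it then exceeds $2^{2-2^\ell}$ for some $\ell=O(k)$ that depends only on $k$.

Each polynomial $\orient(p_h,p_i,p_j)$ is a sum of six terms $\pm x_\alpha y_\beta$, and
\[
x_\alpha y_\beta=\Bigl(\frac{x_\alpha+y_\beta}2\Bigr)^2-\Bigl(\frac{x_\alpha-y_\beta}2\Bigr)^2 .
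\]
With the abbreviations of Section~\ref{se:prelim}, we can therefore write a system expressing
\[
\gamma_0=\eps,\qquad\gamma_{m+1}>\gamma_m^2\quad(0\le m<\ell),\qquad\chi_{hij}\orient(p_h,p_i,p_j)>\gamma_\ell\quad\text{for all triples}.
\]
Its incidence graph is connected. A solution of the relaxation has $\gamma_\ell\ge\eps^{2^\ell}>0$, so it realizes $\chi$. Thus we have a no-system if $\chi$ is not realizable. If $\chi$ is realizable, scale an optimal realization by $\eps$. All the products $\chi_{hij}\orient(p_h,p_i,p_j)$ then exceed $\eps^22^{2-2^\ell}\ge\eps^{2^\ell}$. Choosing $\gamma_m$ slightly above $\gamma_{m-1}^2$ for $m\geq 1$ shows that we have a yes-system.

To make the incidence graph planar, we use the additive crossover of~\cite{DKMR}, see also~\cite{LMM}. Draw the graph with polynomially many crossings, each between two edges. On every edge, put a fresh copy of its variable just before and just after each crossing. Link consecutive copies that are not separated by a crossing by equality constraints, link the original variable to the first copy, and let the constraint use the last copy. A crossing is now surrounded by copies $x,y,x',y'$, in this cyclic order. Replace it by a new variable $z$ and the constraints
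\[
x+y=2z,\qquad x'+y=2z,\qquad x+y'=2z,
\]
drawn in three of the four quadrants around $z$. They are equivalent to $x'=x$, $y'=y$, and $z=(x+y)/2$. Hence yes-systems and no-systems are preserved, and Theorem~\ref{th:simulation}(i) completes the proof.
\end{proof}

\section{Conclusions and Open Questions}\label{se:conclusions}

We showed that extending a simple polygon to a straight-line drawing of a given triangulation is \NP-hard, which answers the fixed embedding question of~\cite{Source}, and that \PDE in general is \ER-complete.

We did not obtain the common strengthening of these two results: is \PDE \ER-hard when $H$ is a cycle? Our construction creates a hole for every bounded face of the incidence graph, because the clamps on the inner side of a cycle of wires need pinned vertices there. An affirmative answer would therefore seem to need a different idea. In the other direction, by Corollary~\ref{co:np}, placing this case in \NP would do the same for \textsc{Sum of Square Roots}. It would also be interesting to know whether the problem is fixed-parameter tractable for parameters between the vertex cover number and the treewidth, such as the treedepth.

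\end{document}
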